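\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\Nm}{{\mathrm N}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\begin{document}
\title[Integral Sets and Degenerate Fibrations]{Entire Curves, Integral Sets and Degenerate Fibrations}
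\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that integral points are potentially dense on every generically
trivial $\Gm$-fibration over the projective line which has local sections,
whatever the number and the shape of its degenerate fibers. We also treat
fibrations in homogeneous spaces, and fibrations over the affine line.
All these varieties contain Zariski dense entire curves, so we obtain new
cases of a conjecture of Winkelmann.
\end{abstract}
\maketitle

\section{Survey}

Following ideas of Lang and Vojta, Winkelmann formulated in \cite{W} a
conjecture which relates integral points to entire curves.
Its Zariski dense form reads as follows.

\begin{conjecture}\label{conj}
A variety $X$ over a number field $K$ contains a Zariski dense entire curve
if and only if $X(K')$ contains a Zariski dense integral set for some
finite extension $K'/K$.
\end{conjecture}

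A set is \emph{integral} if it consists of $\O_S$-points of a model of $X$,
for some finite set $S$ of places (see \cite{V}, \cite{W}). If the second
property holds, we say that integral points are \emph{potentially dense}.
Varieties are geometrically integral and $\Qb\subset\C$.

There has been great progress on varieties for which both properties should
fail. Guo, Hou and Xie \cite{GHX} have shown that entire curves on surfaces
of log general type are degenerate, and proofs of Vojta's conjecture have
been announced by Alp\"oge and a collaborator and by OpenAI (see the
introduction of \cite{GHX}). These results do not produce integral points.
The implication from entire curves to integral sets is open already for
surfaces.

This implication is our subject. In \cite{W} it is shown that both entire
curves and integral sets lift along Zariski locally trivial principal
bundles. We study what happens when some fibers degenerate. We do not settle
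Conjecture~\ref{conj}, even for surfaces. We prove it for a class of
fibrations which includes many surfaces of logarithmic Kodaira dimension one.

\subsection{Fibrations by the multiplicative group}

Let $B$ be $\A^1$ or $\P_1$. A morphism $\pi:X\to B$ is \emph{generically
trivial with fiber $F$} if, over $\Qb$, there are a dense open set
$U\subset B$ and a $U$-isomorphism $\pi^{-1}(U)\simeq U\times F$.
A \emph{local section} at $a\in B(\Qb)$ is a section over the completed
local ring $\Qb[[z]]$ of $a$. We say that $\pi$ \emph{has local sections}
if there is one at every point. For smooth $X$ this means that every fiber
has a component of multiplicity one.

\begin{theorem}\label{thm-gm}
Let $\pi:X\to\P_1$ be a morphism of varieties over a number field which is
generically trivial with fiber $\Gm$ and has local sections. Then
\begin{itemize}
\item[a)] $X$ contains a Zariski dense entire curve,
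\item[b)] integral points on $X$ are potentially dense.
\end{itemize}
\end{theorem}

Multiple fibers can be allowed.

\begin{corollary}\label{cor-mult}
Let $X$ be a smooth surface over a number field and let $\pi:X\to\P_1$ be
surjective and generically trivial with fiber $\Gm$. Let $m_a$ be the least
multiplicity of a component of $\pi^{-1}(a)$, and assume that
$\sum_a(1-1/m_a)\ne2$.

If $X$ contains a Zariski dense entire curve, then its integral points are
potentially dense.
\end{corollary}

\subsection{Homogeneous spaces}

Let $F=G/H$, where $H\subset G$ are connected linear algebraic groups.
The units of $F$, i.e.\ the invertible regular functions, form a free abelian
group of finite rank modulo constants. Let $\pi:X\to B$ be generically
trivial with fiber $F$. Choose a coordinate $t$ on $B$ for which the points
$a_1,\dots,a_k$ of $B\setminus U$ are finite, and let $s_i$ be a local
section at $a_i$. For a unit $u$ of $F$ let $e_i(u)$ be the order of
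$u\circ s_i$, and let $c_i(u)\in\Qb^*$ be the value at $a_i$ of
\[
(u\circ s_i)\cdot\prod_{j}(t-a_j)^{-e_j(u)}.
\]
The \emph{degree} of $u$ is $\sum_ie_i(u)$. The \emph{group of constants}
is the subgroup of $\Qb^*$ generated by all quotients $c_i(u)/c_j(u)$.

\begin{theorem}\label{thm-hom}
In this situation the following assertions hold.
\begin{itemize}
\item[a)] $X$ contains a Zariski dense entire curve.
\item[b)] Integral points on $X$ are potentially dense in each of these cases:
\begin{enumerate}
\item $B=\A^1$ and the group of constants is torsion-free;
\item $B=\P_1$ and every unit of $F$ has degree zero;
\item $B=\P_1$ and the units of $F$ have rank at most one modulo constants.
\end{enumerate}
\end{itemize}
\end{theorem}

Theorem~\ref{thm-gm} is the case $F=\Gm$ of a) and b)(3).

\subsection{Congruences for units}

Case (1) has the following concrete consequence.

\begin{corollary}\label{cor-div}
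Let $f,g\in\Qb[t]$ be non-zero and coprime. Assume that the quotients
$g(a)/g(a')$, where $a,a'$ are roots of $f$, generate a torsion-free group.
Then there are a number field $K$ and a finite set $S$ of places such that
the solutions of
\[
f(t)\,y=x-g(t),\qquad t,y\in\O_S,\quad x\in\O_S^*,
\]
are Zariski dense in the surface defined by this equation.
\end{corollary}

The analytic version of this equation is solved by interpolation: put
$x=e^{h(t)}$ and prescribe finitely many Taylor coefficients of $h$.
The arithmetic version is harder, because $\O_S^*$ is finitely generated.

In particular, the lifting theorem of \cite{W} fails here. Take $f=t(t-1)$
and $g=1+t$, and let $K$ and $S$ be arbitrary with $2\in\O_S^*$. Choose a
prime $\ell$ such that $2$ is not an $\ell$-th power in $K$. By Chebotarev's
theorem there are finite sets $\Sigma_0,\Sigma_1$ of primes outside $S$, with
no residue characteristic in common, such that $\O_S^*/(\O_S^*)^\ell$ injects
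into $\prod_{\p\in\Sigma_i}\F_\p^*/(\F_\p^*)^\ell$ for $i=0,1$. Let $t\in\Z$
be congruent to $i$ modulo the primes in $\Sigma_i$. For a solution above
$t$, both $x$ and $x/2$ would be $\ell$-th powers. So there is no such solution.

Thus the points of the base have to be chosen with care.
Let $a_1,\dots,a_k\in\O_K$ be distinct and let $C\subset K^*$ be a finitely
generated group. Let $S$ be so large that $\O_S^*$ contains $C$ and all
$a_i-a_j$ with $i\ne j$. For $t\in K\setminus\{a_1,\dots,a_k\}$ put
\[
\Sigma_i(t)=\{\p\notin S:\ord_\p(t-a_i)>0\},\qquad
\Sigma(t)=\bigcup_i\Sigma_i(t).
\]
This union is disjoint. We write $\O_\p$ for the completed local ring.

\begin{definition}
The number $t$ is \emph{free} if, for all $c_1,\dots,c_k\in C$, the closure
of $\O_S^*$ in $\prod_{\p\in\Sigma(t)}\O_\p^*$ contains every family
$(y_\p)$ such that $y_\p\equiv c_i \bmod\p$ for $\p\in\Sigma_i(t)$.
\end{definition}

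A free number remains free when $S$ is enlarged. The following theorem is
the arithmetic core of the paper.

\begin{theorem}\label{thm-free}
Let $K_0$ be a number field, let $a_1,\dots,a_k\in\O_{K_0}$ be distinct and
let $C\subset K_0^*$ be a finitely generated group.
\begin{enumerate}
\item If $C$ is torsion-free, then there are a finite extension $K/K_0$ and
a finite set $S$ for which infinitely many $t\in\O_S$ are free.
\item For arbitrary $C$ there are a finite extension $K/K_0$ and a finite
set $S$ for which infinitely many $t\in K$ are free.
\end{enumerate}
\end{theorem}

For (1) we combine a sieve with the multidimensional Szemer\'edi theorem
\cite{FK}. For (2) we use Kai's extension \cite{Kai} to number fields of the
theorem of Green, Tao and Ziegler on linear patterns of primes. In both cases
congruences modulo higher powers of a prime require a result on Fermat
quotients, which is proved in \S\ref{sec-fermat}.

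\medskip
{\sl Remarks.}
\begin{enumerate}
\item Hassett and Tschinkel \cite{HT} obtain integral points on
$\Gm$-fibrations from a horizontal curve which already has infinitely many.
We do not need such a curve. The relation between divisibility problems,
blow-ups and entire curves is studied by Corvaja and Zannier \cite{CZ}.
For families of homogeneous spaces of simply connected groups, where
strong approximation is available, see Colliot-Th\'el\`ene and Harari \cite{CTH}.
\item Linear patterns of primes have been used for rational points on
fibrations in \cite{HSW}, and for integral points on pencils of affine
conics by Harpaz \cite{Ha}. Our use of units of large rank is in the spirit
of Gupta and Murty \cite{GM}.
\item We leave open the case $\sum_a(1-1/m_a)=2$ of Corollary~\ref{cor-mult},
and case (1) of Theorem~\ref{thm-hom} without the hypothesis on torsion.
We do not treat twisted tori or abelian varieties as fibers, nor $\Gm$ or
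an elliptic curve as base.
\end{enumerate}

\section{Fermat quotients}\label{sec-fermat}

Call a prime $p$ \emph{$A$-Wieferich} if $b^p\equiv b \bmod p^2$ for all
integers $1\le b\le A$. For bounds on the least non-Wieferich base which grow
with $p$ see \cite{BFKS}, and for a fixed base under the $abc$ conjecture see
\cite{Si}. We need a fixed set of bases which works for most primes.

\begin{proposition}\label{prop-wief}
For every $\delta>0$ there is an $A$ such that the $A$-Wieferich primes have
upper density at most $\delta$ in the set of primes.
\end{proposition}

We make no claim of priority for this auxiliary statement, and we prove it in
full. The method is that of Siegel's auxiliary functions, with many primes
used at once as in \cite{CC}. The differential equation of the truncated
logarithm was exploited for a single prime by Heath-Brown \cite{HB}.

\begin{proof}
For an odd prime $p$ put $L_p(t)=\sum_{j=1}^{p-1}t^j/j$. Then
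\[
(1-t)^p\equiv1-t^p-pL_p(t)\pmod{p^2}.
\]
Hence, if $p$ is $A$-Wieferich, then
\begin{equation}\label{eq-L0}
L_p(b)\equiv0\pmod p\qquad(2\le b\le A).
\end{equation}

Fix an integer $q\ge2$ and put $M=q^2+q$ and $A=M(M^3+1)$. Let $N$ be large
in terms of $q$ and put $n=\lfloor N/q\rfloor$. We shall prove that
\begin{equation}\label{eq-goal}
\sum_{\substack{p\le N\\ p\ A\text{-Wieferich}}}\log p=O\Bigl(\frac{N\log q}{q}\Bigr)
\end{equation}
with an absolute implied constant. This implies the proposition.
We write $d_j$ for the least common multiple of $1,\dots,j$; recall that $d_j<3^j$.

\emph{Step 1: auxiliary polynomials.}
We look for polynomials $P_a(t)=\sum_{i=0}^nP_{a,i}t^i\in\Z[t]$, for
$1\le a\le M$, not all zero, with
\begin{equation}\label{eq-siegel}
\sum_{a=1}^Ma^j\sum_{i=0}^n\frac{P_{a,i}}{j-i}=0\qquad(n<j\le N).
\end{equation}
There are at most $N$ equations and at least $(q+1)N$ unknowns. After
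multiplication by $d_N$ the coefficients are integers bounded by $(3M)^N$.
By Siegel's lemma there is a solution for which $H=\max|P_{a,i}|$ satisfies
$\log H=O(N\log q/q)$. Define
\[
Q_0(t)=\sum_{j=0}^nt^j\sum_aa^j\sum_{i<j}\frac{P_{a,i}}{j-i},\qquad
Q_1(t)=\sum_{j=0}^nt^j\sum_aa^{j+1}\sum_{i>j}\frac{P_{a,i}}{j-i}.
\]
Both polynomials lie in $d_n^{-1}\Z[t]$. For every prime $p$ with $n<p\le N$
we have
\begin{equation}\label{eq-modp}
\sum_aP_a(at)L_p(at)\equiv Q_0(t)+t^pQ_1(t)\pmod p.
\end{equation}
Indeed, the terms of degree at most $n$ on the left make up $Q_0$. Those of
degree strictly between $n$ and $p$ vanish by \eqref{eq-siegel}.
The coefficient of $t^{p+j}$ is
$\sum_aa^{p+j}\sum_{i>j}P_{a,i}/(p+j-i)$, which is congruent to the
coefficient of $t^j$ in $Q_1$.

\emph{Step 2: a zero estimate.}
For an integer $b$ with $2\le b\le M^3+1$ define, on the half-plane
$\operatorname{Re}t>1$,
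\begin{align*}
\lambda_{a,b}(t)&=(ab-1)\log\frac{at-1}{ab-1}-ab\log\frac tb,\\
G_b(t)&=\sum_aP_a(at)\lambda_{a,b}(t)-Q_0(t)-bQ_1(t).
\end{align*}
Analytic continuation around $1/a$ changes $G_b$ by $2\pi i(ab-1)P_a(at)$.
So $G_b\ne0$. All $G_b$ lie in the complex vector space $V$ spanned by the
polynomials $P_a(at)$, $Q_0$, $Q_1$ and the two functions
\[
\sum_aP_a(at)\log(at-1),\qquad \sum_aaP_a(at)\log\frac{at-1}{t}.
\]
We have $\dim V\le M+4$. Monodromy fixes the polynomials and changes the last
two functions by linear combinations of them. So it acts unipotently on $V$,
and the Wronskian $W$ of a basis of $V$ is single-valued. It is a non-zero
rational function. Its finite poles lie at $0$ and the points $1/a$, with
orders at most $(M+4)^2$, and $W(t)=O(|t|^{(M+4)(n+1)})$ at infinity.
Hence $W$ has at most $(M+4)n+O_M(1)$ zeros.

Since $G_b$ is part of a basis of $V$, we have $\ord_bG_b\le\ord_bW+M+3$.
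There are $M^3$ values of $b$, and $M>4$. So for large $N$ we can fix $b$ with
\[
\sigma:=\ord_bG_b\le 2n/M^2.
\]

\emph{Step 3: the size of the leading coefficient.}
Let $\gamma\in\Q^*$ be the coefficient of $z^\sigma$ in $G_b(b+z)$, and put
$\Delta=b\prod_a(ab-1)\le A^{M+1}$. For $j\ge1$ the coefficient of $z^j$ in
$\lambda_{a,b}(b+z)$ has denominator dividing $j\Delta^j$ and absolute value
at most $2A$. Therefore $\gamma'=d_n\Delta^\sigma\gamma$ is a non-zero
integer, and
\[
\log|\gamma'|\le n\log3+\sigma\log\Delta+\log H+n\log\bigl(M(b+1)\bigr)+O_M(\log N).
\]
The right-hand side is $O(N\log q/q)$.

\emph{Step 4: divisibility.}
Let $p$ be an $A$-Wieferich prime with $n<p\le N$; we may assume $n>A$.
Put $t=b+z$ and compute in $\F_p[[z]]$. Modulo $z^p$ we have $t^p\equiv b$,
and so
\[
\frac{d}{dt}L_p(at)=a\,\frac{1-(at)^{p-1}}{1-at}\equiv
\frac{a(t-b)}{t(1-at)}=\lambda_{a,b}'(t).
\]
By \eqref{eq-L0} the constant term $L_p(ab)$ vanishes. Since $\sigma<p$, the
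expansions of $L_p(at)$ and $\lambda_{a,b}(t)$ are congruent modulo $p$ up to
and including the term $z^\sigma$. Now \eqref{eq-modp} shows that $p$ divides
$\gamma'$. The primes $p\le n$ contribute $O(N/q)$ to the sum in
\eqref{eq-goal}, so Step 3 completes the proof.
\end{proof}

\section{Approximation by units}

From now on $p$ and $q$ denote the residue characteristics of the primes
$\p$ and $\q$.

\begin{lemma}\label{lem-sylow}
Assume that $1,\dots,A$ are $S$-units and that $t$ has the following properties.
\begin{enumerate}
\item For $\p\in\Sigma(t)$ we have $\O_\p=\Z_p$, and $p$ is odd and not
$A$-Wieferich.
\item For distinct $\p,\q\in\Sigma(t)$ we have $p\nmid q(q-1)$.
\item For every prime $\ell$, either there is at most one $\p\in\Sigma(t)$
for which $\ell$ divides the order of the image of $C$ in $\F_p^*$, or the
image of $\O_S^*$ in $\prod_{\p\in\Sigma(t)}\F_p^*$ contains the
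$\ell$-Sylow subgroup.
\end{enumerate}
Then $t$ is free.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closure of $\O_S^*$ in $\prod_{\p\in\Sigma(t)}\Z_p^*$.
Being a closed subgroup, it contains the Sylow components of each of its elements.

By (2), the $p$-Sylow subgroup of the product is the single factor $1+p\Z_p$
at $\p$. By (1) it is topologically generated by $b^{p-1}$ for some $b\le A$.
So $\Gamma$ contains $\prod_\p(1+p\Z_p)$.

It remains to show that the image of $\O_S^*$ in $\prod_\p\F_p^*$ contains
the element $c$ whose entry at $\p\in\Sigma_i(t)$ is $c_i$. We check this for
each Sylow component $c^{(\ell)}$. In the second case of (3) there is nothing
to prove. In the first case, either $c^{(\ell)}=1$, or the exceptional prime
$\p$ exists and lies in some $\Sigma_i(t)$. Then $c^{(\ell)}$ is the
$\ell$-component of the image of the $S$-unit $c_i$.
\end{proof}

\section{A sieve}

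Let $K$ be a number field of degree $d$. We identify $\O_K$ with $\Z^d$ by
means of a basis which contains $1$, and write $\Nm$ for the norm. A non-zero
ideal $\dd$ has a basis of vectors of length $O_K(\Nm\dd^{1/d})$. Hence, in a
cube with $N$ lattice points, each residue class modulo $\dd$ has
\begin{equation}\label{eq-count}
\frac N{\Nm\dd}+O_K\Bigl(1+\Bigl(\frac N{\Nm\dd}\Bigr)^{1-1/d}\Bigr)
\end{equation}
elements. It will be essential that the exponent $\eta$ in the next lemma does
not depend on $K$.

\begin{lemma}\label{lem-sieve}
For every integer $\kappa\ge1$ there is $\eta\in(0,1/100)$ with the following
property. Let $K$ be a number field, let $w$ be large in terms of $K$ and
$\kappa$, and let $N$ be large in terms of $K$, $\kappa$ and $w$. Let
$\mathcal S$ be the set of rational primes in $(w,N^\eta)$, with at most one
prime removed. For each $\p$ above $\mathcal S$ let $\kappa$ distinct residue
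classes modulo $\p$ be forbidden. Put
\[
V=\prod_{p\in\mathcal S}\prod_{\p\mid p}\Bigl(1-\frac\kappa{\Nm\p}\Bigr)
\asymp(\log N)^{-\kappa}.
\]
Let $\dd$ be an ideal prime to $\mathcal S$ with $\Nm\dd\le N^{0.99}$.
Then in a cube with $N$ points the number of points which lie in a given
class modulo $\dd$ and in no forbidden class is $(1+\epsilon)NV/\Nm\dd$,
where $|\epsilon|\le1/400$.
\end{lemma}

\begin{proof}
For $p\in\mathcal S$ let $\mathcal A_p$ be the set of points of the given
class which lie in a forbidden class modulo some $\p\mid p$. Put
$g(p)=1-\prod_{\p\mid p}(1-\kappa/\Nm\p)$ for $p\in\mathcal S$ and $g(p)=0$
otherwise, and extend $g$ multiplicatively. By Mertens' theorem for $K$, for
large $w$ we have
\[
\prod_{y\le p<y'}(1-g(p))^{-1}\le2\Bigl(\frac{\log y'}{\log y}\Bigr)^\kappa
\qquad(2\le y<y').
\]
Let $Z=N/\Nm\dd$ and $D=N^{1/200}$, and let $e\le D$ be a product of distinct
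primes of $\mathcal S$. By inclusion and exclusion, the number of points of
$\bigcap_{p\mid e}\mathcal A_p$ is a signed sum of $N^{o(1)}$ counts of the
form \eqref{eq-count}, for moduli of norm at least $e\Nm\dd$. So it equals
$g(e)Z+r_e$ with $|r_e|\le N^{o(1)}(Z/e)^{1-1/d}$.

The fundamental lemma of sieve theory (\cite{IK}, Fundamental Lemma 6.3) now
says that the number of points in no $\mathcal A_p$ is
\[
ZV\bigl(1+O_\kappa(\exp(-s))\bigr)+O\Bigl(\sum_{e\le D}|r_e|\Bigr),
\qquad s=\frac{\log D}{\log N^\eta}=\frac1{200\eta},
\]
provided $s$ is large in terms of $\kappa$. The last sum is at most
$N^{o(1)}Z(D/Z)^{1/d}$, which is $o(ZV)$ because $Z\ge D^2$. So it suffices to
take $\eta$ small in terms of $\kappa$.
\end{proof}

\section{The affine line}

Here we prove Theorem~\ref{thm-free}(1). Adding further points $a_i$ only
strengthens the theorem, so we assume $k\ge2$ in this section and the next.

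The sieve cannot control the largest prime factors of all the numbers
$t-a_i$ at once. We therefore sift many more translates, show that a fixed
proportion of them has no large prime factor, and find a dilated copy of
$\{a_1,\dots,a_k\}$ among these. The dilation factor is bounded, so it can be
made an $S$-unit. For related arguments about strings of consecutive
integers see Hildebrand \cite{Hi}.

\subsection{Choice of parameters}

By the theorem of Furstenberg and Katznelson \cite{FK} there is a finite set
$\mathcal H\subset\O_{K_0}$ such that every subset with at least
$|\mathcal H|/8$ elements contains a configuration
\begin{equation}\label{eq-config}
h_0+va_1,\dots,h_0+va_k\qquad(h_0\in\O_{K_0},\ v\in\Z_{>0}).
\end{equation}
Only finitely many pairs $(h_0,v)$ occur. Put $\kappa=|\mathcal H|$, let
$\eta$ be given by Lemma~\ref{lem-sieve}, and put
\[
\lambda=\log(1/\eta),\qquad\theta=1/(30\kappa^2).
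\]

Let $\gamma_1,\dots,\gamma_r$ be a basis of the torsion-free group $C$.
For $\nu\ge1$ let $K_\nu$ be obtained from $K_0$ by adjoining one $\nu$-th
root of each $\gamma_j$. By Kummer theory (\cite{PS}, Theorem 1.1) there is a
constant $\beta_0$ such that
$[K_\nu(\mu_m):K_0(\mu_m)]\ge\nu^r/\beta_0$ whenever $\nu\mid m$.
Since $[K_\nu:K_0]\le\nu^r$, we get, with $\beta=\beta_0[K_0:\Q]$,
\begin{equation}\label{eq-kummer}
[K_\nu(\mu_m):K_\nu]\ge\varphi(m)/\beta.
\end{equation}
This inequality passes from $m$ to its divisors, so it holds for all $\nu$
and $m$. Choose first $L$ and then $J$ such that
\[
\sum_{\ell>L}\Bigl(\frac{\beta\lambda}{\ell-1}\Bigr)^2<\frac\theta2,\qquad
\sum_{\ell\le L}\frac{\beta\lambda}{\varphi(\ell^{J+1})}<\frac\theta3,
\]
where $\ell$ runs over primes. Put $\nu=\prod_{\ell\le L}\ell^J$ and $K=K_\nu$.

By Proposition~\ref{prop-wief} we can choose $A$ such that the primes of $K$
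above $A$-Wieferich primes have upper density less than $\theta/(3\lambda)$.
Let $S$ consist of the archimedean places and the primes above rational
primes $p\le w$. We take $w$ so large that Lemma~\ref{lem-sieve} applies and
that the following are $S$-units: the integers $1,\dots,A$, the $\gamma_j$,
the differences of distinct elements of $\mathcal H$ and of distinct $a_i$,
and all $v$ occurring in \eqref{eq-config}. Now let $N\to\infty$.

\subsection{Bad primes and bad pairs}

Let $\mathcal P$ be the set of primes $\p$ of $K$ with $p\ge N^\eta$ and
$\Nm\p\le N^{0.49}$. We give $\p$ the mass $1/\Nm\p$, and a pair the product
of the masses. By partial summation, a set of primes of upper density $\delta$
meets $\mathcal P$ in a set of mass at most $\delta\lambda+o(1)$.

Call $\p\in\mathcal P$ \emph{bad} if $\O_\p\ne\Z_p$, or $p$ is $A$-Wieferich,
or $\ell^{J+1}\mid p-1$ for some $\ell\le L$. By Chebotarev's theorem,
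\eqref{eq-kummer} and our choices, the bad primes have mass less than $\theta$
for large $N$.

Call a pair of distinct primes $\p,\q\in\mathcal P$ of degree one \emph{bad}
if $p(p-1)$ and $q(q-1)$ have a common prime factor $\ell>L$. We claim that
the bad pairs also have mass less than $\theta$ for large $N$. Let $L'>L$ be fixed.
\begin{itemize}
\item The primes $L<\ell\le L'$ contribute at most $\theta/2+o(1)$, by
Chebotarev's theorem and \eqref{eq-kummer}.
\item For $L'<\ell\le N^{\eta/2}$, the primes $\p$ with $\ell\mid p-1$ have
mass $O_{K,\eta}(1/\ell)$ by the Brun--Titchmarsh inequality. So these $\ell$
contribute $O_{K,\eta}(1/L')$.
\item For given $\p$ there are $O_\eta(1)$ primes $\ell>N^{\eta/2}$ which
divide $p(p-1)$. For each of them the primes $\q$ with $q\equiv0,1 \bmod\ell$
have mass $O_K(N^{-\eta/2}\log N)$. So these $\ell$ contribute $o(1)$.
\end{itemize}
The claim follows on taking $L'$ large.

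\subsection{Selection of a configuration}

In a cube of $\O_K$ with $N$ points let $\mathcal T$ be the set of $\tau$ such
that no $\tau-h$, $h\in\mathcal H$, is divisible by a prime $\p$ with
$w<p<N^\eta$. We choose $\tau\in\mathcal T$ uniformly at random.
By Lemma~\ref{lem-sieve}, $|\mathcal T|\to\infty$. Moreover, if
$\Nm\dd\le N^{0.99}$ and all prime factors of $\dd$ have $p\ge N^\eta$, then
each class modulo $\dd$ has probability between $0.99/\Nm\dd$ and $1.01/\Nm\dd$.

Fix $h\in\mathcal H$. The probability that $\tau-h$ has a prime factor with
norm in $(N^{0.49},N^{0.99}]$ is at most
\[
1.01\log(99/49)+o(1)<0.711.
\]
For larger factors we use Chebyshev's argument. Since $\tau\ne h$,
\[
\sum_{\p\mid\tau-h}\log\Nm\p\le\log N+O(1).
\]
The primes of norm at most $N^{0.99}$ contribute at least
$0.99\,(0.99-\eta)\log N+O(1)$ to the expectation of this sum, and
$0.99\,(0.99-\eta)>0.97$. So a prime factor of norm greater than $N^{0.99}$
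occurs with probability less than $0.031$.

Thus, with probability at least $1/4$, all prime factors of $\tau-h$ have norm
at most $N^{0.49}$. Consequently, with probability at least $1/7$, this
happens for at least $\kappa/8$ elements $h\in\mathcal H$.

On the other hand, the probability that a bad prime, or both members of a bad
pair, divide $\prod_h(\tau-h)$ is at most
$2\kappa\theta+2\kappa^2\theta\le2/15<1/7$.

So for a positive proportion of the $\tau\in\mathcal T$ there is a
configuration \eqref{eq-config} with the following property: the prime factors
outside $S$ of the numbers $\tau-h_0-va_i$ lie in $\mathcal P$, and there is
no bad prime and no bad pair among them. Put $t=(\tau-h_0)/v\in\O_S$. Then
these prime factors form the set $\Sigma(t)$.

Conditions (1) and (2) of Lemma~\ref{lem-sylow} hold. A prime $\ell>L$ divides
$p-1$ for at most one $\p\in\Sigma(t)$. For $\ell\le L$, the elements of $C$
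are $\ell^J$-th powers in $K$ and $\ell^{J+1}\nmid p-1$, so the image of $C$
in $\F_p^*$ has order prime to $\ell$. Hence (3) holds too, and $t$ is free.
As $N\to\infty$ we get infinitely many $\tau$, and so infinitely many $t$.
\qed

\section{The projective line}

Here we prove Theorem~\ref{thm-free}(2). We take $t=u/v$, where all the numbers
\[
\varpi_i=u-a_iv\qquad(1\le i\le k)
\]
generate prime ideals. Call such a pair $(u,v)\in\O_K^2$ a \emph{prime pair}.
A class of pairs modulo a positive integer $e$ is \emph{admissible} if all
$\varpi_i$ are prime to $e$. The \emph{size} of an element or of a pair is the
largest absolute value of a coordinate. We use the following special case of
the main theorem of \cite{Kai}.

\begin{theorem}[Kai]\label{thm-kai}
Let $K$ have degree $d$. The number of prime pairs of size at most $Y$ is
asymptotic to $c\,Y^{2d}(\log Y)^{-k}$ for some $c>0$. For fixed $e$ they are
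equidistributed among the admissible classes modulo $e$.
\end{theorem}

Kai proves the Hardy--Littlewood asymptotic formula for affine-linear maps
to $\O_K$, provided that the linear part of each map has finite cokernel on
the kernel of the linear part of any other. This holds for the $\varpi_i$ on
every residue class. The local factors are the same for all admissible
classes modulo $e$. They are non-zero because $(1,0)$ is admissible for every
modulus.

\subsection{Choice of the field}

Let $m_0$ be the product of $4$ and the primes ramified in $K_0$. For each
$\ell\mid m_0$ fix a place of $K_0$ above $\ell$. Its inertia group acts on
the $\ell$-power roots of unity through an open subgroup of $\Z_\ell^*$. Let
$m$ be a power of $m_0$ such that these subgroups contain $1+m\Z_\ell$. Put
$K=K_0(\mu_m)$ and $d=[K:\Q]$.

The corresponding inertia groups of $K$ act through $1+m\Z_\ell$. By local
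class field theory, every element of $1+m\Z_\ell$ is then the norm of a local
unit. Hence there is $\alpha\in\O_K$ with
\[
\Nm\alpha\equiv1+m\pmod{m^2}.
\]
Primes $\ell\nmid m$ are odd and unramified in $K$. The field $K$ is totally
complex, so norms of non-zero elements are positive.

Choose prime elements $g_1,\dots,g_k\equiv1 \bmod m^3$ whose norms
$\ell_1,\dots,\ell_k$ are large distinct primes. Each $g_j$ is an $m$-th power
at all places above $m$. So the reciprocity law for the $m$-th power residue
symbol gives
\begin{equation}\label{eq-recip}
\Bigl(\frac{g_j}{\varpi}\Bigr)_m=\Bigl(\frac{\varpi}{g_j}\Bigr)_m
\qquad\text{for }\varpi\text{ prime to }mg_j.
\end{equation}

\subsection{Local conditions}

Let $\zeta$ be a primitive $m$-th root of unity. For each prime $\ell$ we
impose a condition $(*_\ell)$ on $(u,v)$, which is satisfied by at least one
admissible class.
\begin{itemize}
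\item For the primes $\ell\mid m$ we require $(u,v)\equiv(\alpha,0) \bmod m^2$.
\item For $\ell=\ell_j$ we require that $(\varpi_i/g_j)_m$ is $\zeta$ for
$i=j$ and $1$ for $i\ne j$, and that no $\Nm\varpi_i$ is congruent to $1$
modulo $\ell_j$. The first requirement can be met modulo $g_j$ by Weil's bound
for character sums, as $\ell_j$ is large. For the second, take $v\equiv0$ at
the other primes above $\ell_j$, and choose $u$ there so that its norm avoids
$k$ values.
\item For all other $\ell$ we require that at most one $\Nm\varpi_i$ is
congruent to $1$ modulo $\ell$. This holds if $v\equiv0$ and
$\Nm u\not\equiv0,1$.
\end{itemize}
The norm is a monic polynomial of degree $d$ in the coordinate of the basis
vector $1$. So at most $d\ell^{d-1}$ classes modulo $\ell$ have norm $1$.
For large $\ell$ any two of the $\varpi_i$ are independent modulo $\ell$.
Thus $(*_\ell)$ holds for a proportion $1-O(\ell^{-2})$ of the admissible classes.

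Put $E=Y^{2d}(\log Y)^{-k}$. By Theorem~\ref{thm-kai} there is $c_1>0$,
independent of $L$, such that for every fixed $L$ and large $Y$ at least $c_1E$
prime pairs of size at most $Y$ satisfy $(*_\ell)$ for all $\ell\le L$.

\subsection{Discarding pairs}

The implied constants below do not depend on $L$, $A$ or $\delta$.
By Dirichlet's unit theorem, an ideal of norm $n$ has
$O((1+\log^+(Y^d/n))^d)$ generators of size $O(Y)$. There are $O(Y^{d/2})$
prime ideals of norm $O(Y^d)$ which have degree greater than one or norm at
most $Y^{d/2}$. So, after discarding $o(E)$ pairs, we may assume that each
$p_i=\Nm\varpi_i$ is a prime greater than $Y^{d/2}$.

Let $\ell$ be $1$ or a prime at most $Y^{1/2}$. By Lemma~\ref{lem-sieve} with
$\kappa=1$, a class modulo $\ell$ contains
\begin{equation}\label{eq-one}
O\bigl((Y/\ell)^d(\log Y)^{-1}\bigr)
\end{equation}
possible values of $\varpi_i$. For fixed $\varpi_i$ we have
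$\varpi_j=\varpi_i+(a_i-a_j)v$. So $v$ avoids the $k-1$ distinct classes
$\varpi_i/(a_j-a_i)$ modulo each sifting prime, and a class modulo $\ell$ contains
\begin{equation}\label{eq-two}
O\bigl((Y/\ell)^d(\log Y)^{1-k}\bigr)
\end{equation}
possible values of $v$.

Let $\delta>0$ and let $A$ be as in Proposition~\ref{prop-wief}. Summing the
bound for generators over dyadic ranges of the norm, we find
$O(\delta Y^d/\log Y)$ values of $\varpi_i$ for which $p_i$ is $A$-Wieferich,
when $Y$ is large. By \eqref{eq-two} with $\ell=1$ they account for
$O(\delta E)$ pairs.

Next suppose that $i\ne j$ and that a prime $\ell>L$ divides both $p_i(p_i-1)$
and $p_j(p_j-1)$; here $L$ is large. If $\ell\le Y^{1/2}$, then $\varpi_i$ lies
in $O(\ell^{d-1})$ classes modulo $\ell$, and for fixed $\varpi_i$ so does $v$.
By \eqref{eq-one} and \eqref{eq-two} this accounts for $O(E/\ell^2)$ pairs,
and for $O(E/L)$ pairs in total. If $\ell>Y^{1/2}$, then $\varpi_i$ determines
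$\ell$ up to $O(1)$ choices, and $O(Y^{d-1/2})$ elements $\varpi_j$ of size
$O(Y)$ have norm congruent to $0$ or $1$ modulo $\ell$. This accounts for
$O(Y^{2d-1/2})$ pairs.

Fix $\delta$ small and $L$ large, in particular larger than $m$ and all
$\ell_j$. For large $Y$ some pair remains. For such a pair no $p_i$ is
$A$-Wieferich, all $p_i\equiv1+m \bmod m^2$, and
\[
\gcd\bigl(p_i(p_i-1),\,p_j(p_j-1)\bigr)=m\qquad(i\ne j).
\]

\subsection{Conclusion}

Choose $S$, independently of $Y$, such that $\O_S^*$ contains $C$, the
$a_i-a_j$, the $g_j$ and $1,\dots,A$. Since $\varpi_i\nmid\varpi_j$, we have
$\varpi_i\nmid v$. So for large $Y$ the number $t=u/v$ has
$\Sigma_i(t)=\{(\varpi_i)\}$.

Conditions (1) and (2) of Lemma~\ref{lem-sylow} hold, and so does (3) for
$\ell\nmid m$. Since $(p_i-1)/m$ is prime to $m$, the product of the
$\ell$-Sylow subgroups of $\prod_i\F_{p_i}^*$ for $\ell\mid m$ maps
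isomorphically onto $\prod_i\F_{p_i}^*/(\F_{p_i}^*)^m$. By \eqref{eq-recip}
and the conditions $(*_{\ell_j})$, this quotient is generated by the images of
the $g_j$. So (3) holds for $\ell\mid m$ as well, and $t$ is free.
Since $p_1>Y^{d/2}$, we get infinitely many $t$. \qed

\section{From congruences to integral sets}

\begin{proposition}\label{prop-phi}
Let $B$ be $\A^1$ or $\P_1$, let $a_1,\dots,a_k$ be distinct algebraic integers
and put $U=B\setminus\{a_1,\dots,a_k\}$. Let
\[
\Phi:U\times\Gm^n\times\A^r\to X
\]
be a dominant morphism over $\Qb$. Assume that for each $i$ there are
$\xi_i\in(\Qb[[z]]^*)^n$ and $\psi_i\in\Qb((z))^r$ with
$\Phi(a_i+z,\xi_i,\psi_i)\in X(\Qb[[z]])$. Let $C$ be the group generated by
the coordinates of the points $\xi_i(0)$. Then
\begin{itemize}
\item[a)] $X$ contains a Zariski dense entire curve,
\item[b)] if $B=\P_1$ or if $C$ is torsion-free, then integral points on $X$
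are potentially dense.
\end{itemize}
\end{proposition}

\begin{proof}
Let $X_i\subset X$ be an affine open set which contains the $i$-th arc. Embed
it as a closed subvariety of an affine space and let $f$ be one of the
coordinates. We can write $f\circ\Phi=P/Q$ with polynomials $P$ and $Q$ such
that $Q(a_i+z,\xi_i,\psi_i)\ne0$. If this series has order $\nu$, then
$P(a_i+z,\xi_i,\psi_i)$ has order at least $\nu$.

Fix a large integer $s$ and replace $\xi_i,\psi_i$ by their truncations modulo
$z^s$. The substitution
\begin{equation}\label{eq-subst}
t=a_i+z,\qquad x=\xi_i(z)+z^sw,\qquad y=\psi_i(z)+z^sw'
\end{equation}
turns $P$ and $Q$ into $z^\nu\tilde P$ and $z^\nu\tilde Q$, where
$\tilde P,\tilde Q\in\Qb[z,w,w']$ and $\tilde Q(0,w,w')$ is a non-zero constant.
The quotients $\tilde P/\tilde Q$ define a morphism to $X_i$ on the open set
where no $\tilde Q$ vanishes. It agrees with $\Phi$ on a dense open set, and
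hence wherever both are defined.

a) Put $D(t)=\prod_i(t-a_i)^s$. Choose a vector $R$ of polynomials, and a
vector $R'$ of rational functions whose finite poles lie among the $a_i$, such
that $\exp R\equiv\xi_i$ and $R'\equiv\psi_i$ modulo $z^s$ at each $a_i$.
For any vectors $h,h'$ of entire functions, the map
\[
t\mapsto\Phi\bigl(t,\ \exp(R+Dh),\ R'+Dh'\bigr)
\]
extends holomorphically to $\C$, by \eqref{eq-subst}. By interpolation we can
choose $h,h'$ so that the coordinates of $\exp(R+Dh)$ and $R'+Dh'$ at the large
positive integers are algebraically independent numbers. A hypersurface is
defined over a finitely generated field, so it contains only finitely many of
the resulting points of $U\times\Gm^n\times\A^r$. Hence the curve is Zariski dense.

b) Let $K_0$ be a field of definition of all the data. Take $K$, $S$ and
infinitely many free numbers $t$ from Theorem~\ref{thm-free}, using (1) if
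$B=\A^1$ and (2) if $B=\P_1$. Enlarge $S$ so that the following hold:
\begin{itemize}
\item $\O_S^*$ is infinite, $X$ has a model $\mathcal X$ over $\O_S$, and
$\Phi$ extends to a morphism $\mathcal U\times\Gm^n\times\A^r\to\mathcal X$,
where $\mathcal U$ is the complement of the sections $a_i$ in $B_{\O_S}$;
\item for $\p\notin S$, points of $X_i$ with coordinates in $\O_\p$ lie in
$\mathcal X(\O_\p)$;
\item all $\xi_i,\psi_i,\tilde P,\tilde Q$ have coefficients in $\O_S$, and the
constants $\tilde Q(0,w,w')$ are $S$-units.
\end{itemize}

Fix one of the numbers $t$. For $\p\in\Sigma_i(t)$ put $z=t-a_i$. Then
$\xi_i(z)\equiv\xi_i(0) \bmod\p$. As $t$ is free, there is $x\in(\O_S^*)^n$
such that $x-\xi_i(z)\in z^s\O_\p^n$ for all $i$ and all $\p\in\Sigma_i(t)$.
By the Chinese remainder theorem there is $y\in K^r$ with
$y-\psi_i(z)\in z^s\O_\p^r$ at these primes, which is integral at all other
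primes outside $S$.

Consider the point $\Phi(t,x,y)$. At $\p\in\Sigma_i(t)$ it is given by
\eqref{eq-subst} with $z\in\p\O_\p$ and with $w,w'$ integral. So its
coordinates $\tilde P/\tilde Q$ in $X_i$ are integral. At any other
$\p\notin S$ we have $t\in\mathcal U(\O_\p)$. Therefore
$\Phi(t,x,y)\in\mathcal X(\O_S)$.

For fixed $t$ we may multiply $x$ by any element of a subgroup of finite index
of $(\O_S^*)^n$, and add to $y$ any vector with entries in a certain non-zero
ideal. So the pairs $(x,y)$ obtained are Zariski dense in $\Gm^n\times\A^r$.
There are infinitely many $t$ and $\Phi$ is dominant, so $\mathcal X(\O_S)$ is
Zariski dense.
\end{proof}

\section{Fibrations in homogeneous spaces}

\begin{proof}[Proof of Theorem~\ref{thm-hom}]
We work over $\Qb$. Multiplying $t$ by an integer changes neither the degrees
nor the group of constants. So we may assume that the $a_i$ are algebraic integers.

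Let $o\in F$ be the base point, and let $T_H\subset T$ be maximal tori of $H$
and $G$. Fix a Levi subgroup of $G$ containing $T$. Let $\Lambda$ be the group
generated by its coroots and by the cocharacters of $T_H$. Then $\Lambda$ has
finite index in the cocharacter group of a subtorus $T_0\subset T$. The
characters of $T/T_0$ are the restrictions of the characters of $G$ which are
trivial on $H$. By Rosenlicht's theorem these are the units of $F$ with value
$1$ at $o$. Write $T=T_1\times T_0$. A basis of the units identifies $T_1$
with $\Gm^n$.

Put $\Omega=\Qb((z))$. Consider the root subgroups of the Levi subgroup,
together with the one-parameter subgroups given by a basis of $T$-eigenvectors
of the Lie algebra of the unipotent radical. Let $E$ be the group generated by
their $\Omega$-points. It is normalized by $T(\Omega)$ and contains all values
of coroots. By the Bruhat decomposition, $G(\Omega)=T(\Omega)E$.

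The field $\Omega$ has cohomological dimension one and $H$ is connected, so
$H^1(\Omega,H)$ is trivial (\cite{St}, Theorem 1.9). Hence the $F$-component of
$s_i$ has the form
\[
x_i\,x_i'\,\omega_i\cdot o,\qquad
x_i\in T_1(\Omega),\quad x_i'\in T_0(\Omega),\quad\omega_i\in E.
\]
Let $e_i$ and $f_i$ be the orders of $x_i$ and $x_i'$, which are cocharacters.
The group $\Qb[[z]]^*$ is divisible. So every element of $T_0(\Omega)$ whose
order lies in $\Lambda$ is a product of values of coroots and of an element of
$T_H(\Omega)$. It follows that, after changing $\omega_i$, we may replace $x_i'$
by any element of $T_0(\Omega)$ whose order is congruent to $f_i$ modulo $\Lambda$.

For a) we restrict $\pi$ to $\A^1$, and in case (1) we have $B=\A^1$ already.
In case (2) we have $\sum e_i=0$, and we can also achieve $\sum f_i=0$.
To see this, pull $\pi$ back by a map $\P_1\to\P_1$ which is unramified over the
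$a_i$ and whose degree is the index of $\Lambda$. Take the component which
dominates the base, and choose a coordinate as above. Each pair $(e_i,f_i)$ is
now repeated as often as this index. So $\sum e_i=0$ and $\sum f_i\in\Lambda$,
and we modify $f_1$. The new variety dominates $X$, and morphisms preserve
integral sets.

In all these cases
\[
\rho(t)=\prod_j(t-a_j)^{e_j},\qquad\rho'(t)=\prod_j(t-a_j)^{f_j}
\]
are morphisms $U\to T_1$ and $U\to T_0$, and we may take $x_i'=\rho'(a_i+z)$.
Choose a sequence $\theta_1,\dots,\theta_r$ of the one-parameter subgroups
above such that each $\omega_i$ is a value of
$\theta(y)=\theta_1(y_1)\cdots\theta_r(y_r)$ and such that $T\cdot\theta(\A^r)$
is dense in $G$. Since values of coroots are products of root elements, we can
lengthen the sequence so that $T_1\,\theta(\A^r)\,T_H$ is dense in $G$. Then
\[
\Phi(t,x,y)=\bigl(t,\ \rho(t)\rho'(t)\,x\,\theta(y)\cdot o\bigr)
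\]
is a dominant morphism $U\times\Gm^n\times\A^r\to U\times F\subset X$.
The local section $s_i$ lifts to an arc with $\xi_i=x_i/\rho(a_i+z)$, and the
coordinates of $\xi_i(0)$ are the numbers $c_i(u)$ for $u$ in the chosen basis.
After a translation of $\Gm^n$ we have $\xi_1(0)=1$. Then the group $C$ of
Proposition~\ref{prop-phi} is the group of constants. That proposition gives a)
and the cases (1) and (2) of b).

It remains to treat case (3). By (2) we may assume that the units of $F$ are
generated modulo constants by one unit $u$, of degree $e\ne0$. Let
$b\in U(\Qb)$ be finite. We restrict $\pi$ to the affine line
$\P_1\setminus\{b\}$, with coordinate $1/(t-b)$. Since
\[
\frac1{t-b}-\frac1{a_j-b}=\frac{t-a_j}{(t-b)(b-a_j)},
\]
the numbers $c_i(u)$ are replaced by $c_i(u)(a_i-b)^e$, up to a common factor.
In a number field containing all $a_i$ and $c_i(u)$, choose distinct primes
$\p_1,\dots,\p_k$ at which all $c_i(u)$ and all $a_i-a_j$ with $i\ne j$ are
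units. Choose an integer $b$ of this field with $\ord_{\p_i}(a_i-b)=1$ for all
$i$. Then the numbers $c_i(u)(a_i-b)^e$ are multiplicatively independent.
So the new group of constants is torsion-free, and case (1) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-mult}]
Let $f$ be a Zariski dense entire curve. Then $\pi\circ f$ is non-constant and
takes each value $a$ only with multiplicity at least $m_a$. By Nevanlinna's
ramification theorem $\sum_a(1-1/m_a)\le2$, and by hypothesis the inequality is
strict.

Hence there is a finite map $\P_1\to\P_1$ over $\Qb$ all of whose ramification
indices over $a$ are divisible by $m_a$. If at most two $m_a$ exceed $1$, take a
power map. Otherwise take the quotient by a finite subgroup of $PGL_2$.

Near a general point of a component of multiplicity $m_a$, the map $\pi$ is
given by the $m_a$-th power of a formal coordinate. So the component of the
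pull-back of $X$ which dominates the base has local sections.
Theorem~\ref{thm-gm} applies to it, and it dominates $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-div}]
The surface $f(t)y=x-g(t)$ in $\A^1\times\Gm\times\A^1$ is generically trivial
over the $t$-line with fiber $\Gm$. At a root $a$ of $f$ it has the local
section $x=g(t)$, $y=0$. The group of constants is generated by the quotients
$g(a)/g(a')$, so Theorem~\ref{thm-hom}b)(1) applies.
\end{proof}

\end{document}
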